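\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{case}{Case}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[$Q$ curvature and middle Betti numbers]{$Q$ curvature and the middle Betti numbers of odd dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed manifold of odd dimension $n\geq 5$ with positive Yamabe invariant and positive Paneitz operator. We find the optimal conformally invariant pinching of the Weyl tensor by the Paneitz operator under which the middle Betti numbers vanish. The borderline case is an explicit product of two space forms. In dimension $5$ the pinching also makes the fundamental group virtually free, and it gives a sharp rational homology sphere theorem.
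\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 4$, with scalar curvature $R$, Ricci tensor $Rc$ and Weyl tensor $W$. We write $|W|^2=\sum W_{ijkl}^2$ and
\begin{equation}\label{eq1.1}
J=\frac{R}{2(n-1)},\qquad A=\frac{Rc-Jg}{n-2},\qquad Q=-\Delta J-2|A|^2+\frac n2J^2 .
\end{equation}
Associated with the $Q$ curvature are the Paneitz operator
\begin{equation}\label{eq1.2}
Pu=\Delta^2u+\dv\big(4A(\nabla u)-(n-2)J\nabla u\big)+\frac{n-4}{2}Qu
\end{equation}
and its quadratic form $E(u)=\int_M uPu\,d\mu$. If $n\geq5$ and $\widetilde g=\rho^{\frac4{n-4}}g$, then
\begin{equation}\label{eq1.3}
P_{\widetilde g}u=\rho^{-\frac{n+4}{n-4}}P_g(\rho u).
\end{equation}
Thus $Y_4(g)=\inf E(u)/\|u\|^2_{L^{2n/(n-4)}}$ depends only on the conformal class $[g]$, as does the Yamabe invariant $Y(g)$.

Following the work of Gursky and Malchiodi \cite{GM}, Hang and Yang \cite{HY} found a conformal metric of constant $Q$ curvature whenever $n\geq5$, $Y(g)>0$, $Q\geq0$ and $Q\not\equiv0$. The conformal classes covered by their theorem are now known to be exactly those with
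\begin{equation}\label{eq1.4}
Y(g)>0,\qquad Y_4(g)>0,
\end{equation}
and \eqref{eq1.4} holds if and only if some metric in $[g]$ has $R>0$ and $Q>0$. This combines \cite{GM,GHL,L}; see \cite[Theorem 0.1]{H}.

In dimension $4$, much of the interest in $Q$ curvature comes from its effect on topology. Gursky \cite{G1,G2} proved sharp conformally invariant vanishing theorems for the Betti numbers. Chang, Gursky and Yang \cite{CGY} proved that
\begin{equation}\label{eq1.5}
Y(g)>0,\qquad \int_MQ\,d\mu>\frac14\int_M|W|^2d\mu
\end{equation}
force $M^4$ to be diffeomorphic to $S^4$ or $\mathbb{RP}^4$. For $n\geq5$, topological consequences of \eqref{eq1.4} are known for locally conformally flat metrics. There the dimension estimate of Chang, Hang and Yang \cite{CHY}, combined with the vanishing theorem of Nayatani \cite{N}, kills the cohomology in the middle degrees. Both arguments use the developing map.

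For general metrics, the closest earlier work is that of Bour and Carron \cite{BC}, who extended Gursky's theorems by means of the Yamabe invariant. Their condition is conformally invariant in degree $\frac n2$. In lower degrees it involves the Ricci tensor, and the degree $\frac{n-1}2$ is excluded. In fact $Y(g)>0$ and smallness of $W$ cannot control this degree. If $N^k$ is closed, oriented and hyperbolic, then $N^k\times S^{k+1}$ has $R>0$, $W=0$ and $b_k\neq0$.

We will show that the Paneitz operator does control it, and we will find the best constant. The counterpart of the ratio of the two integrals in \eqref{eq1.5} is
\begin{equation}\label{eq1.6}
\Lambda(g)=\frac2{n-4}\inf\Big\{E(u):u\in H^2(M),\ \int_M|W|^2u^2d\mu=1\Big\},
\end{equation}
with $\Lambda(g)=\infty$ if $W\equiv0$. By \eqref{eq1.3} it is a conformal invariant. Under \eqref{eq1.4}, it is the supremum of the numbers $c$ such that some conformal metric has $Q\geq c|W|^2$ (Lemma \ref{lem2.1}). For $n=2k+1\geq5$ put
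\begin{equation}\label{eq1.7}
c_n=\frac{(n-3)(n+2)}{12n},\qquad K_1=\frac{-n^2+10n-12}{n-3},\qquad K_2=\frac{n^2+6n-4}{n+1}.
\end{equation}
Let $X_n$ be the product of the simply connected $k$ dimensional space form of curvature $K_1$ and the sphere $S^{k+1}$ of curvature $K_2$. The first factor is a sphere for $n=5,7$ and a hyperbolic space for $n\geq9$.

\begin{theorem}\label{thm1.1}
Let $(M,g)$ be a closed manifold of dimension $n=2k+1\geq5$ with $Y(g)>0$ and $Y_4(g)>0$. If $b_k(M)\neq0$ or $b_{k+1}(M)\neq0$, then
\[
\Lambda(g)\leq c_n .
\]
Equality holds if and only if $[g]$ contains a metric locally isometric to $X_n$.
\end{theorem}

The constant is attained in every odd dimension, and no other Betti number can be controlled in this way (Section \ref{sec5}). The theorem also solves a global extremal problem. On $S^2\times S^3$, on $S^3\times S^4$, and on $N^k\times S^{k+1}$ with $k\geq4$ and $N$ closed, oriented and hyperbolic, the product modeled on $X_n$ maximizes $\Lambda$ among all conformal classes satisfying \eqref{eq1.4}. Every maximizer is locally conformal to it.

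In dimension $5$ we can say more. Here $c_5=\frac7{30}$, and $X_5$ is $S^2\times S^3$ with the curvatures of the factors in the ratio $13:17$.

\begin{theorem}\label{thm1.2}
Let $(M,g)$ be a closed $5$ dimensional manifold with $Y(g)>0$ and $Y_4(g)>0$.
\begin{enumerate}
\item If $\Lambda(g)>\frac3{32}$, then $\pi_1(M)$ is virtually free.
\item If $\Lambda(g)\geq\frac7{30}$, then either $[g]$ contains a metric locally isometric to $X_5$, or a finite cover of $M$ has free fundamental group of some rank $r\geq0$ and the rational cohomology of the connected sum of $r$ copies of $S^1\times S^4$.
\end{enumerate}
In particular, if $M$ is simply connected and $\Lambda(g)>\frac7{30}$, then $M$ is a rational homology sphere. The constant $\frac7{30}$ is optimal.
\end{theorem}

\begin{remark}
Theorem \ref{thm1.2} falls short of a full analogue of \cite{CGY} in one respect. The method does not detect torsion in $H_2(M;\mathbb Z)$, so it does not determine the diffeomorphism type. We also do not claim that $\frac3{32}$ is optimal.
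\end{remark}

Choosing the conformal metric by an eigenvalue problem involving $W$, and then applying the Bochner formula, is an idea of Gursky \cite{G2}. Here the eigenvalue problem has order four. We read it as a second order inequality for the scalar curvature, and this inequality controls the Weyl tensor and the traceless Ricci tensor together. For $n\geq7$ the required linear algebra comes from an inequality of Hastings and O'Donnell \cite{HO} on fermionic Hamiltonians. The resulting estimate is false for $n=5$, and there we make up the difference with a second Bochner formula, for a vector field built from the harmonic form.

Section \ref{sec2} contains the choice of metric and the linear algebra. Theorem \ref{thm1.1} is proved in Section \ref{sec3} and Theorem \ref{thm1.2} in Section \ref{sec4}. Section \ref{sec5} gives an integral form of the result and some examples.

\section{Preparations}\label{sec2}

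In this section $n\geq5$, and $\mathring A$ denotes the traceless part of $A$. With $\sigma=\frac{n^2-4}{2n}$, formula \eqref{eq1.1} becomes
\begin{equation}\label{eq2.1}
Q=-\Delta J-2|\mathring A|^2+\sigma J^2 .
\end{equation}

\subsection{The conformal invariant $\Lambda(g)$}

Besides the characterization of \eqref{eq1.4} quoted above, we use the following result of \cite{GM}: if $R>0$ and $Q>0$, then $P$ is positive definite and its Green's function $G_P$ is positive.

\begin{lemma}\label{lem2.1}
Assume \eqref{eq1.4} and $W\not\equiv0$. Then $[g]$ contains a metric with $R>0$ and $Q=\Lambda(g)|W|^2$. If a metric in $[g]$ has $Q\geq c|W|^2$, then $\Lambda(g)\geq c$. If it has $Q=c|W|^2$, then $\Lambda(g)=c$.
\end{lemma}

\begin{proof}
We may assume $R>0$ and $Q>0$. The map $u\mapsto|W|u$ from $(H^2,E)$ to $L^2$ is compact, with adjoint $f\mapsto G_P(|W|f)$. Hence the largest eigenvalue of
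\[
f\mapsto|W|\,G_P(|W|f)
\]
on $L^2$ is $\frac{2}{(n-4)\Lambda(g)}$. This operator has a nonnegative kernel, so replacing an eigenfunction by its absolute value gives an eigenfunction $f\geq0$. Then $\rho=G_P(|W|f)$ satisfies
\begin{equation}\label{eq2.2}
P\rho=\frac{n-4}2\Lambda(g)|W|^2\rho .
\end{equation}
It is smooth by elliptic regularity and positive because $G_P>0$. By \eqref{eq1.3}, the metric $\rho^{\frac4{n-4}}g$ has $Q=\Lambda(g)|W|^2$.

For the sign of its scalar curvature we argue as in \cite{GM}. The metrics $g_t=(1-t+t\rho)^{\frac4{n-4}}g$, $0\leq t\leq1$, have $Q_t\geq0$. Suppose there is a first $t$ with $\min J_t=0$. Since $-\Delta_tJ_t+\frac n2J_t^2\geq0$, the strong maximum principle gives $J_t\equiv0$. This contradicts $Y(g)>0$.

Equation \eqref{eq2.2} is conformally covariant, so it has a positive solution for every metric in $[g]$. Integrating it gives $\int_MQ\rho\,d\mu=\Lambda(g)\int_M|W|^2\rho\,d\mu$, and the last two assertions follow.
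\end{proof}

Consequently, under \eqref{eq1.4} and for every finite $c$ with $0<c\leq\Lambda(g)$, we may choose the metric so that
\begin{equation}\label{eq2.3}
J>0,\qquad Q\geq c|W|^2 .
\end{equation}
This includes the case $W\equiv0$. For such a metric define
\begin{equation}\label{eq2.4}
D=2|\mathring A|^2+c|W|^2,\qquad V=J-\sqrt{D/\sigma}.
\end{equation}
The function $V$ need not be nonnegative, but it is nonnegative in a spectral sense.

\begin{lemma}\label{lem2.2}
Assume \eqref{eq2.3}. Then
\begin{equation}\label{eq2.5}
2\sigma V\geq\frac{\Delta J}{J},
\end{equation}
and every Lipschitz function $\phi$ satisfies
\begin{equation}\label{eq2.6}
\int_M\Big(\frac1{2\sigma}|\nabla\phi|^2+V\phi^2\Big)d\mu\geq0 .
\end{equation}
If equality holds in \eqref{eq2.6} for a nonzero constant $\phi$, then $J$ is constant, $Q=c|W|^2$ and $D=\sigma J^2$.
\end{lemma}

\begin{proof}
By \eqref{eq2.1}, $\sigma J^2-D=\Delta J+Q-c|W|^2$. Therefore
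\[
2\sigma V=\frac{\sigma J^2-D}{J}+\frac{(\sqrt\sigma J-\sqrt D)^2}{J}
=\frac{\Delta J}J+\frac{Q-c|W|^2+(\sqrt\sigma J-\sqrt D)^2}{J}.
\]
All the assertions follow from this and the identity
\[
\int_M\Big(|\nabla\phi|^2+\frac{\Delta J}J\phi^2\Big)d\mu=\int_MJ^2\Big|\nabla\frac\phi J\Big|^2d\mu .\qedhere
\]
\end{proof}

\subsection{The model $X_n$}\label{sec2.2}

From \eqref{eq1.7} we find, on $X_n$,
\[
J=2(n-1),\qquad K_1+K_2=\frac{12n(n-2)}{(n-3)(n+1)},\qquad 2|\mathring A|^2=\frac{(n-1)(n^2-4)^2}{2n(n+1)} .
\]
For a product of space forms of dimensions $i$ and $j$, with $i+j=n$,
\[
|W|^2=\frac{2i(i-1)j(j-1)}{(n-1)(n-2)}(K_1+K_2)^2 .
\]
Hence on $X_n$
\begin{equation}\label{eq2.7}
|W|^2=\frac{18n^2(n-1)(n-2)}{(n-3)(n+1)},\qquad Q=\frac{3n(n-1)(n^2-4)}{2(n+1)}=c_n|W|^2 .
\end{equation}
So a closed manifold locally isometric to $X_n$ satisfies \eqref{eq1.4}, and it has $\Lambda=c_n$ by Lemma \ref{lem2.1}.

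\subsection{The curvature term on forms}\label{sec2.3}

Let $e_1,\dots,e_n$ be an orthonormal basis of $\mathbb R^n$. The forms $e_I=e_{i_1}\wedge\dots\wedge e_{i_k}$, $i_1<\dots<i_k$, are taken to be orthonormal. An algebraic curvature tensor is regarded as a symmetric operator $\mathcal R$ on $\Lambda^2\mathbb R^n$, normalized so that the unit sphere has $\mathcal R=\mathrm{Id}$. We use the Hilbert--Schmidt inner product for such operators.

For a symmetric tensor $A$ let
\[
\mathcal R_A(x\wedge y)=Ax\wedge y+x\wedge Ay .
\]
Then $\mathcal R=\mathcal R_A+\mathcal W$, where $A$ is the Schouten tensor and $\mathcal W$ is the Weyl operator. We have
\begin{equation}\label{eq2.8}
|\mathcal W|=\tfrac12|W|,\qquad|\mathcal R_{\mathring A}|^2=(n-2)|\mathring A|^2,\qquad|\mathrm{Id}|^2=\tbinom n2 .
\end{equation}

Let $\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication by $e_i$. For $\alpha=(i,j)$ with $i<j$, let $\Xi_\alpha=\varepsilon_i\iota_j-\varepsilon_j\iota_i$. The Hodge Laplacian equals $\nabla^*\nabla+\mathcal K$, where
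\begin{equation}\label{eq2.9}
\mathcal K=-\sum_{\alpha,\beta}\mathcal R_{\alpha\beta}\,\Xi_\alpha\Xi_\beta
\end{equation}
(see \cite[Chapter 9]{P}).

From now on $n=2k+1$ and $m=k(k+1)=\frac{n^2-1}4$. Given a unit $k$-form $\omega$, let $B$ be the algebraic curvature operator such that
\[
\langle\mathcal K\omega,\omega\rangle=\langle\mathcal R,B\rangle\quad\text{for all }\mathcal R,
\]
and let $B_W$ be its Weyl part. Put $\tau_{ij}=\langle\iota_i\omega,\iota_j\omega\rangle$. The eigenvalues of $\tau$ lie in $[0,1]$ and their sum is $k$, so
\begin{equation}\label{eq2.10}
|\mathring\tau|^2\leq\frac mn .
\end{equation}
Equality holds only if $\tau$ is a projection of rank $k$, that is, only if $\omega$ is decomposable.

If $\mathcal R=\mathcal R_A$ and $Ae_i=\lambda_ie_i$, then $\mathcal K$ multiplies $e_I$ by
\[
\sum_{i\in I,\,j\notin I}(\lambda_i+\lambda_j)=kJ+\sum_{i\in I}\lambda_i .
\]
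It follows that for general $\mathcal R$,
\begin{equation}\label{eq2.11}
\langle\mathcal K\omega,\omega\rangle=\frac{2m}nJ+\langle\mathring A,\mathring\tau\rangle+\langle\mathcal W,B_W\rangle .
\end{equation}
In particular $\tr B=m$, and by \eqref{eq2.8}
\begin{equation}\label{eq2.12}
|B|^2=\frac{m^2}{\binom n2}+\frac{|\mathring\tau|^2}{n-2}+|B_W|^2 .
\end{equation}

To estimate $B$ we use the next lemma, which is due to Hastings and O'Donnell \cite{HO}. We include a proof by their method, since the range of $d$ matters to us.

\begin{lemma}\label{lem2.3}
Let $\chi_1,\dots,\chi_d$, $d\geq12$, be pairwise anticommuting orthogonal transformations of a Euclidean space. For a four element set $S\subset\{1,\dots,d\}$, let $\chi_S$ be the ordered product of the $\chi_i$, $i\in S$. Let $x_S$ be real numbers which vanish unless $\chi_S$ is symmetric. Then
\[
\Big\|\sum_Sx_S\chi_S\Big\|_{op}^2\leq\frac{d(d-2)}8\sum_Sx_S^2 .
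\]
\end{lemma}

\begin{proof}
Let $D_j$ be the matrix indexed by four element sets whose $(S,T)$ entry is $1$ if $|S\setminus T|=j$, and $0$ otherwise. These matrices form the Johnson scheme \cite{De}. They have five common eigenspaces, indexed by $i=0,\dots,4$, and the one with $i=0$ consists of the constant vectors. The eigenvalue of $D_j$ on the $i$th eigenspace is
\[
\sum_h(-1)^h\binom ih\binom{4-i}{j-h}\binom{d-4-i}{j-h}.
\]
For $F=(d-10)D_1+2D_3+4(d-8)\mathrm{Id}$ this gives the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
i&D_1&D_3&F\\ \hline
0&4(d-4)&\frac23(d-4)(d-5)(d-6)&\frac43(d-1)(d-3)(d-8)\\
1&3d-16&\frac16(d-5)(d-6)(d-16)&\frac13(d-2)(d-4)(d-12)\\
2&2d-14&-(d-6)(d-9)&0\\
3&d-10&3d-22&(d-4)(d-6)\\
4&-4&-4&0
\end{array}
\]
The matrix $\mathbf 1$ with all entries equal to $1$ has eigenvalue $\binom d4$ for $i=0$, and $0$ otherwise. Since $d\geq12$, the matrix $F-\frac{32(d-8)}{d(d-2)}\mathbf 1$ is positive semidefinite.

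Fix a unit vector $\psi$ and put $v_S=x_S\chi_S\psi$. If $|S\setminus T|$ is odd, then $\chi_S$ and $\chi_T$ anticommute, so $\langle v_S,v_T\rangle=0$. Pairing the semidefinite matrix above with the Gram matrix of the $v_S$, we get
\[
4(d-8)\sum_Sx_S^2\geq\frac{32(d-8)}{d(d-2)}\Big|\sum_Sv_S\Big|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2.4}
If $n\geq7$, then every unit $k$-form satisfies
\begin{equation}\label{eq2.13}
|B_W|^2+\frac{|\mathring\tau|^2}{n-2}\leq\frac{m(n-1)}{2n}.
\end{equation}
\end{lemma}

\begin{proof}
On the full exterior algebra put $\xi_i=\varepsilon_i+\iota_i$ and $\eta_i=\varepsilon_i-\iota_i$. These are $2n$ pairwise anticommuting orthogonal transformations. For $\alpha=(i,j)$ write $\xi_\alpha=\xi_i\xi_j$ and $\eta_\alpha=\eta_i\eta_j$. Then $\Xi_\alpha=\frac12(\xi_\alpha-\eta_\alpha)$. The operators $\xi_\alpha$ and $\eta_\beta$ are skew and commute with each other, so $\xi_\alpha\eta_\beta$ is symmetric.

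The symmetry of $\mathcal R$ and the first Bianchi identity give
\[
\sum\mathcal R_{\alpha\beta}\xi_\alpha\xi_\beta=\sum\mathcal R_{\alpha\beta}\eta_\alpha\eta_\beta=-\tr\mathcal R .
\]
Hence \eqref{eq2.9} becomes
\[
\mathcal K=\frac12\tr\mathcal R+\frac12\sum_{\alpha,\beta}\mathcal R_{\alpha\beta}\,\xi_\alpha\eta_\beta .
\]
Lemma \ref{lem2.3} with $d=2n$ now shows that
\[
\big|\langle\mathcal R,B-\tfrac12\mathrm{Id}\rangle\big|\leq\tfrac12\tbinom n2^{1/2}|\mathcal R|\quad\text{for all }\mathcal R .
\]
Thus $|B-\frac12\mathrm{Id}|^2\leq\frac14\binom n2$, which says that $|B|^2\leq\tr B=m$. Since $m/\binom n2=\frac{n+1}{2n}$, \eqref{eq2.13} follows from \eqref{eq2.12}.
\end{proof}

When $n=5$ we compute instead. In a suitable oriented basis a unit $2$-form is
\begin{equation}\label{eq2.14}
\omega=a\,e_1\wedge e_2+b\,e_3\wedge e_4,\qquad a^2+b^2=1 .
\end{equation}
Put $s=a^2b^2\in[0,\frac14]$. Then $\tau=\operatorname{diag}(a^2,a^2,b^2,b^2,0)$ and $|\mathring\tau|^2=\frac65-4s$.

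The symmetric operator $\omega\otimes\omega$ has norm $1$. Its scalar, traceless Ricci and $\Lambda^4$ components have squared norms $\frac1{10}$, $\frac13|\mathring\tau|^2$ and $\frac16(2ab)^2$. So its Weyl component has squared norm
\begin{equation}\label{eq2.15}
|(\omega\otimes\omega)_W|^2=\frac12+\frac23s .
\end{equation}
On $2$-forms the Weyl part of $\mathcal K$ is $-2\mathcal W$. Therefore
\begin{equation}\label{eq2.16}
|B_W|^2=2+\frac83s .
\end{equation}
In particular \eqref{eq2.13} fails for $n=5$ whenever $s>0$.

\section{Vanishing and rigidity}\label{sec3}

Theorem \ref{thm1.1} will follow from a statement about the metrics found in Section \ref{sec2}.

\begin{proposition}\label{prop3.1}
Let $(M,g)$ be closed and oriented, of dimension $n=2k+1\geq5$, with $R>0$ and $Q\geq c_n|W|^2$. If $b_k(M)\neq0$, then a constant multiple of $g$ is locally isometric to $X_n$.
\end{proposition}

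Let $\omega$ be a nonzero harmonic $k$-form, so that
\begin{equation}\label{eq3.1}
\int_M\big(|\nabla\omega|^2+\langle\mathcal K\omega,\omega\rangle\big)d\mu=0 .
\end{equation}
Define $D$ and $V$ by \eqref{eq2.4} with $c=c_n$. Where $\omega\neq0$, the symbols $\tau$, $B_W$ and $s$ refer to $\omega/|\omega|$. For a traceless symmetric tensor $U$, put
\begin{equation}\label{eq3.2}
p=\big(\sqrt2\,\mathring A,\ 2\sqrt{c_n}\,\mathcal W\big),\qquad q=\Big(\frac U{\sqrt2},\ \frac{B_W}{2\sqrt{c_n}}\Big).
\end{equation}
Then $|p|^2=D$ and $\langle p,q\rangle=\langle\mathring A,U\rangle+\langle\mathcal W,B_W\rangle$. If a number $\ell>0$ satisfies $\sigma|q|^2\leq\ell^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq3.3}
\ell J+\langle p,q\rangle\geq\ell V .
\end{equation}
We first show that $\omega$ is parallel and decomposable.

\begin{case}\label{case3.1}
$n\geq7$.
\end{case}

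Take $U=\mathring\tau$ and $\ell=\frac{2m}n$. By Lemma \ref{lem2.4},
\[
|q|^2\leq\Big(\frac12-\frac1{4c_n(n-2)}\Big)|\mathring\tau|^2+\frac{m(n-1)}{8c_nn}.
\]
The coefficient of $|\mathring\tau|^2$ is positive. So \eqref{eq2.10} gives
\begin{equation}\label{eq3.4}
|q|^2\leq\frac m{2n}+\frac{m(n-3)}{8c_n(n-2)}=\frac m{2n}+\frac{3mn}{2(n^2-4)}=\frac{\ell^2}\sigma ,
\end{equation}
with equality only if $\omega$ is decomposable.

Let $\phi=\sqrt\ell\,|\omega|$. By \eqref{eq2.11} and \eqref{eq3.3} we have $\langle\mathcal K\omega,\omega\rangle\geq V\phi^2$. We also have
\[
\frac1{2\sigma}|\nabla\phi|^2\leq\frac{n^2-1}{2(n^2-4)}|\nabla\omega|^2 .
\]
Hence \eqref{eq3.1} implies
\begin{equation}\label{eq3.5}
0\geq\frac{n^2-7}{2(n^2-4)}\int_M|\nabla\omega|^2d\mu+\int_M\Big(\frac1{2\sigma}|\nabla\phi|^2+V\phi^2\Big)d\mu .
\end{equation}
Both terms are nonnegative by Lemma \ref{lem2.2}, so both vanish. Thus $\omega$ is parallel and $\phi$ is a nonzero constant. By the same lemma, $J$ is constant and $D=\sigma J^2>0$. Moreover \eqref{eq3.3} must be an equality at every point. Since $p\neq0$, this forces equality in \eqref{eq3.4}, so $\omega$ is decomposable.

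\begin{case}\label{case3.2}
$n=5$.
\end{case}

Now $\sigma=\frac{21}{10}$ and $c_5=\frac7{30}$. Consider the vector field
\[
X=\frac{*(\omega\wedge\omega)}{2|\omega|},
\]
extended by zero where $\omega=0$. In the basis \eqref{eq2.14} it equals $ab|\omega|e_5$, so $|X|^2=s|\omega|^2$.

The map $\omega\mapsto X$ is homogeneous of degree one. At the unit form \eqref{eq2.14}, its differential sends a $2$-form $\alpha$ to the vector with components
\[
\pm b\alpha_{25},\quad\pm b\alpha_{15},\quad\pm a\alpha_{45},\quad\pm a\alpha_{35},\quad b^3\alpha_{12}+a^3\alpha_{34}.
\]
This vector has length at most $|\alpha|$. Hence $X$ is Lipschitz and $|\nabla X|\leq|\nabla\omega|$ almost everywhere.

Since $\omega\wedge\omega$ is closed, $\dv X=-\langle X,\nabla|\omega|\rangle/|\omega|$ where $\omega\neq0$. So $|\dv X|\leq\frac12|\nabla\omega|$ almost everywhere. The integral Bochner formula for vector fields, which extends to $H^1$ fields by approximation, gives
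\begin{equation}\label{eq3.6}
\int_MRc(X,X)\,d\mu=\int_M\Big((\dv X)^2-\sum_{i,j}\nabla_iX_j\nabla_jX_i\Big)d\mu\leq\frac54\int_M|\nabla\omega|^2d\mu .
\end{equation}
Adding one fifth of this to \eqref{eq3.1}, we obtain
\begin{equation}\label{eq3.7}
0\geq\int_M\Big(\frac34|\nabla\omega|^2+\langle\mathcal K\omega,\omega\rangle+\frac15Rc(X,X)\Big)d\mu .
\end{equation}

Let $U$ be the traceless part of $\tau+\frac35s\,e_5\otimes e_5$, and let $\ell=\frac{12}5+\frac8{25}s$. Since $Rc=3\mathring A+\frac85Jg$, formula \eqref{eq2.11} shows that
\[
\langle\mathcal K\omega,\omega\rangle+\frac15Rc(X,X)=\big(\ell J+\langle p,q\rangle\big)|\omega|^2 .
\]
We have $|U|^2=\frac65-\frac{112}{25}s+\frac{36}{125}s^2$. Together with \eqref{eq2.16} this gives
\[
\sigma|q|^2=\frac{144}{25}+\frac{162}{125}s+\frac{189}{625}s^2 ,
\]
and so
\begin{equation}\label{eq3.8}
\ell^2-\sigma|q|^2=\frac6{25}s-\frac15s^2\geq0 .
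\end{equation}
Equality holds only if $s=0$.

Put $\phi=\sqrt\ell\,|\omega|=\big(\frac{12}5|\omega|^2+\frac8{25}|X|^2\big)^{1/2}$. Then $|\nabla\phi|^2\leq\frac{68}{25}|\nabla\omega|^2$, hence $\frac1{2\sigma}|\nabla\phi|^2\leq\frac{68}{105}|\nabla\omega|^2$. By \eqref{eq3.3} and \eqref{eq3.7},
\begin{equation}\label{eq3.9}
0\geq\frac{43}{420}\int_M|\nabla\omega|^2d\mu+\int_M\Big(\frac1{2\sigma}|\nabla\phi|^2+V\phi^2\Big)d\mu .
\end{equation}
As in Case \ref{case3.1}, we conclude that $\omega$ is parallel, $J$ is constant, $D=\sigma J^2$, and \eqref{eq3.3} is an equality. Then \eqref{eq3.8} forces $s=0$. So $\omega$ is decomposable, $U=\mathring\tau$ and $\ell=\frac{2m}n$.

\begin{proof}[Proof of Proposition \ref{prop3.1}]
In both cases $\omega$ is parallel and decomposable. Hence $M$ is locally a Riemannian product of factors of dimensions $k$ and $k+1$, and $\tau$ is the projection onto the first factor. Scale $g$ so that $J=2(n-1)$. Equality in \eqref{eq3.3} means that $p=-tq$, where
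\[
t=\frac{|p|}{|q|}=\frac{\sigma J}{\ell}=\frac{2(n^2-4)}{n+1}.
\]
So $\mathring A=-\frac t2\mathring\tau$, and $\mathcal W$ is a multiple of $B_W$. It follows that the curvature tensor is invariant under $O(k)\times O(k+1)$. Each factor therefore has isotropic sectional curvature at every point.

These curvatures can be read from $Rc=(n-2)\mathring A+\frac{2(n-1)}nJg$. The tensor $\mathring\tau$ has eigenvalue $\frac{n+1}{2n}$ on the first factor and $-\frac{n-1}{2n}$ on the second. So the Ricci eigenvalues are
\[
\frac{-n^2+10n-12}2=(k-1)K_1,\qquad\frac{(n-1)(n^2+6n-4)}{2(n+1)}=kK_2 .
\]
Thus the two factors have constant curvatures $K_1$ and $K_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Suppose $\Lambda(g)\geq c_n$, and choose a conformal metric satisfying \eqref{eq2.3} with $c=c_n$. Let $\widehat M$ be $M$ if $M$ is orientable, and its orientation cover otherwise. By Poincar\'e duality $b_k(\widehat M)=b_{k+1}(\widehat M)$, and this number is nonzero. Condition \eqref{eq2.3} lifts to $\widehat M$. By Proposition \ref{prop3.1}, the metric is locally isometric to $X_n$ after scaling. Section \ref{sec2.2} shows that every such metric has $\Lambda=c_n$. This proves the inequality and both directions of the equality statement.
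\end{proof}

\section{The fundamental group in dimension $5$}\label{sec4}

For orthonormal vectors $e_1,e_2$, the bi-Ricci curvature is
\[
Rc(e_1,e_1)+Rc(e_2,e_2)-K(e_1,e_2),
\]
where $K$ is the sectional curvature. Let $\mathfrak b(x)$ be its minimum at the point $x$.

\begin{lemma}\label{lem4.1}
Let $n=5$ and assume \eqref{eq2.3} with $c>\frac3{32}$. Then there are constants $\lambda>0$ and $0<\gamma<\frac23$ such that
\begin{equation}\label{eq4.1}
\mathfrak b\geq\lambda+\gamma\frac{\Delta J}J .
\end{equation}
\end{lemma}

\begin{proof}
The bi-Ricci curvature equals $\frac{14}5J+2(\mathring A_{11}+\mathring A_{22})-W_{1212}$. We have $|\mathring A_{11}+\mathring A_{22}|^2\leq\frac65|\mathring A|^2$. By \eqref{eq2.15} with $s=0$, we also have $W_{1212}^2\leq\frac18|W|^2$. Put
\[
\ell^2=\sigma\Big(\frac{12}5+\frac1{8c}\Big),\qquad\ell>0 .
\]
The condition $c>\frac3{32}$ is equivalent to $\ell<\frac{14}5$. By the Cauchy--Schwarz inequality and \eqref{eq2.5},
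\[
\mathfrak b\geq\frac{14}5J-\ell\sqrt{D/\sigma}=\Big(\frac{14}5-\ell\Big)J+\ell V\geq\Big(\frac{14}5-\ell\Big)J+\frac\ell{2\sigma}\frac{\Delta J}J .
\]
Take $\lambda=(\frac{14}5-\ell)\min J$ and $\gamma=\frac\ell{2\sigma}$.
\end{proof}

From here we follow the $\mu$-bubble argument of Xu \cite{X} for positive bi-Ricci curvature, in the spectral form used in \cite{CLMS,AX}. We need two known facts.
\begin{itemize}
\item[(a)] Let $\Sigma$ be a closed connected $4$ dimensional manifold whose smallest Ricci eigenvalue is $\kappa$. If $-\beta\Delta+\kappa\geq\lambda'>0$ as an operator, with $0\leq\beta<\frac43$, then $\operatorname{diam}\Sigma\leq C(\beta)/\sqrt{\lambda'}$ (\cite{SY}, see also \cite{X}).
\item[(b)] If the universal cover of a closed manifold has finite Urysohn $1$-width, then the fundamental group is virtually free (\cite{CLL}).
\end{itemize}

\begin{proposition}\label{prop4.1}
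Let $M$ be a closed $5$ dimensional manifold on which \eqref{eq4.1} holds, with $J>0$, $\lambda>0$ and $0<\gamma<\frac23$. Then $\pi_1(M)$ is virtually free.
\end{proposition}

\begin{proof}
We may assume that the universal cover $\widetilde M$ is noncompact. Let $r$ be the distance from a fixed point $x_0\in\widetilde M$. Choose a smooth function $\widetilde r$ with $|\widetilde r-r|\leq1$ and $|\nabla\widetilde r|\leq2$. For a constant $t_0$ consider
\[
h=-\sqrt{3\lambda}\,\tan\Big(\frac{\sqrt{3\lambda}}{12}(\widetilde r-t_0)\Big)
\]
on the band $|\widetilde r-t_0|<6\pi/\sqrt{3\lambda}$. It satisfies
\begin{equation}\label{eq4.2}
|\nabla h|\leq\frac\lambda2+\frac{h^2}6 .
\end{equation}
Let $L=4+12\pi/\sqrt{3\lambda}$. Given $t>0$, choose $t_0$ so that the closed band lies in $\{t<r<t+L\}$ and is bounded by regular level sets of $\widetilde r$.

Put $f=\gamma\log J$. By the existence theory for $\mu$-bubbles (see \cite{CL}), there is a smooth bounded domain $\Omega$ with $B_t(x_0)\subset\Omega\subset B_{t+L}(x_0)$, whose boundary lies in the band and is a stable critical point of
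\[
\int_{\partial\Omega}e^f-\int_\Omega he^f .
\]
As usual, the second integral is normalized by subtracting that of a fixed reference domain.

Let $\Sigma$ be a component of $\partial\Omega$, with outer normal $\nu$, second fundamental form $\mathrm{II}$ and mean curvature $H$. Then $H+f_\nu=h$, and for every function $\varphi$ on $\Sigma$,
\[
\int_\Sigma e^f\Big(|\nabla\varphi|^2+\big(\nabla^2f(\nu,\nu)-|\mathrm{II}|^2-Rc(\nu,\nu)-h_\nu\big)\varphi^2\Big)\geq0 .
\]
We have $\nabla^2f(\nu,\nu)=\Delta f-\Delta_\Sigma f-Hf_\nu$. By \eqref{eq4.1}, $\Delta f\leq\mathfrak b-\lambda-\gamma^{-1}|\nabla f|^2$. Substitute $\varphi=e^{-f/2}\psi$ and integrate the term $\Delta_\Sigma f$ by parts. The terms with tangential derivatives add up to
\[
|\nabla\psi|^2+\psi\langle\nabla\psi,\nabla^\Sigma f\rangle-\Big(\frac1\gamma-\frac14\Big)\psi^2|\nabla^\Sigma f|^2\leq\frac4{4-\gamma}|\nabla\psi|^2\leq\frac65|\nabla\psi|^2 .
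\]
Therefore
\begin{equation}\label{eq4.3}
\int_\Sigma\frac65|\nabla\psi|^2+\Big(\mathfrak b-Rc(\nu,\nu)-|\mathrm{II}|^2-Hf_\nu-\frac32f_\nu^2+|\nabla h|-\lambda\Big)\psi^2\geq0 .
\end{equation}

Let $e_1$ realize the smallest Ricci eigenvalue $\kappa$ of $\Sigma$. The Gauss equation gives
\[
\kappa\geq\mathfrak b-Rc(\nu,\nu)+H\,\mathrm{II}_{11}-\sum_j\mathrm{II}_{1j}^2 .
\]
In addition,
\[
H\,\mathrm{II}_{11}+|\mathrm{II}|^2-\sum_j\mathrm{II}_{1j}^2\geq H\,\mathrm{II}_{11}+\frac13(H-\mathrm{II}_{11})^2\geq\frac14H^2
\]
and
\[
\frac14H^2+Hf_\nu+\frac32f_\nu^2\geq\frac16(H+f_\nu)^2=\frac{h^2}6 .
\]
Inserting these and \eqref{eq4.2} into \eqref{eq4.3}, we find $-\frac65\Delta_\Sigma+\kappa\geq\frac\lambda2$. By (a), $\operatorname{diam}\Sigma\leq L'$ for a constant $L'$ independent of $t$.

Replace $\Omega$ by its component containing $x_0$. A connected subset $Z$ of $\{t+L\leq r\leq t+2L\}$ lies in a single component of $\widetilde M\setminus\overline\Omega$. Since $\widetilde M$ is simply connected, the boundary of that component is a single component $\Sigma$ of $\partial\Omega$. A minimizing geodesic from a point of $Z$ to $x_0$ meets $\Sigma$ within distance $2L$. Hence $\operatorname{diam}Z\leq4L+L'$.

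Thus the components of the annuli $\{jL\leq r\leq(j+1)L\}$, $j=0,1,2,\dots$, have uniformly bounded diameter. So $\widetilde M$ has finite Urysohn $1$-width, and (b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
For (1), choose a finite $c$ with $\frac3{32}<c\leq\Lambda(g)$ and a conformal metric satisfying \eqref{eq2.3}. Then apply Lemma \ref{lem4.1} and Proposition \ref{prop4.1}.

For (2), take $c=\frac7{30}$. By (1), $M$ has an oriented finite cover $\widehat M$ whose fundamental group is free, of rank $r$ say. Condition \eqref{eq2.3} lifts to $\widehat M$. If $b_2(\widehat M)\neq0$, Proposition \ref{prop3.1} gives the first alternative. Otherwise $b_2=b_3=0$ and $b_1=b_4=r$, which is the second alternative. The simply connected manifold $X_5$ has $b_2=1$ and $\Lambda=\frac7{30}$, so the constant is optimal.
\end{proof}

\section{Further discussions}\label{sec5}

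Theorem \ref{thm1.1} has an integral form. It involves $Y_4(g)$, or equivalently the dual invariant
\[
\Theta_4(g)=\sup_{f\neq0}\frac{\int_MfG_Pf\,d\mu}{\|f\|^2_{L^{2n/(n+4)}}}
\]
introduced in \cite{HY}. Under \eqref{eq1.4} one has $Y_4(g)\Theta_4(g)=1$ by \cite[Proposition 4.2]{HY}.

\begin{corollary}\label{cor5.1}
Let $n=2k+1\geq5$ and assume \eqref{eq1.4}. If
\[
\Theta_4(g)\,\|W\|_{L^{n/2}}^2<\frac{24n}{(n-4)(n-3)(n+2)},
\]
then $b_k=b_{k+1}=0$ for $M$ and for all its finite covers. If in addition $M$ is $(k-1)$-connected, then it is a rational homology sphere.
\end{corollary}

\begin{proof}
H\"older's inequality gives $\int_M|W|^2u^2d\mu\leq\|W\|^2_{L^{n/2}}\|u\|^2_{L^{2n/(n-4)}}$. So the hypothesis implies $\Lambda(g)>c_n$. Choose a conformal metric satisfying \eqref{eq2.3} with $c=c_n$. It cannot be locally isometric to a multiple of $X_n$, since then $\Lambda(g)=c_n$. Now apply Proposition \ref{prop3.1} to the oriented finite covers of $M$.
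\end{proof}

Finally we explain why the degrees in Theorem \ref{thm1.1} are the right ones. Let $N^j$ be a closed oriented hyperbolic manifold, or a circle if $j=1$. Its product with the unit sphere $S^{n-j}$ has
\[
W=0,\qquad J=\frac{n-2j}2,\qquad Q=\frac n8\big((n-2j)^2-4\big),\qquad b_j\neq0,\qquad b_{n-j}\neq0 .
\]
For $n=2k+1$ and $1\leq j\leq k-1$, this product satisfies \eqref{eq1.4} and has $\Lambda=\infty$. So no lower bound on $\Lambda$ forces a Betti number to vanish in a degree other than $k$ and $k+1$. For $j=k$ the product has $R>0$ and $Q<0$. So the positivity of the Paneitz operator cannot be dropped.

Combining these examples with Theorem \ref{thm1.1} and Section \ref{sec2.2}, we obtain the following statement. For $n=2k+1\geq5$ and $1\leq j\leq n-1$, take the supremum of $\Lambda(g)$ over all closed $n$ dimensional manifolds satisfying \eqref{eq1.4} with $b_j\neq0$. It equals $c_n$ if $j\in\{k,k+1\}$, and it is infinite otherwise.

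\end{document}
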